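\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Dfin}{\operatorname{D}_{\operatorname{fin}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lra}{\longrightarrow}

\title{A short proof of the tilting theorem for helices on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

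\begin{document}

\begin{abstract}
Bridgeland and Stern proved that the Calabi-Yau algebras defined by geometric helices on a del Pezzo surface have quivers without loops or 2-cycles, and are closed under vertex tilts. We give a short proof. The tilted helix is obtained by cutting a four-term exact sequence in the middle and sorting the resulting bundles by slope. The structure theory of exceptional and rigid sheaves on the surface is replaced by an Euler characteristic count.
\end{abstract}

\maketitle

\section{Introduction}

Tilting a three-dimensional Calabi-Yau algebra at a vertex changes its quiver by a combinatorial mutation, provided that loops and 2-cycles do not intervene \cite{DWZ,IR,KY}. Algebras for which this remains true after any number of tilts are therefore of special interest. Bridgeland and Stern \cite{BS} showed that helices on del Pezzo surfaces provide such algebras, and it is now known that on a fixed surface all of them are connected by tilts \cite{Bou,NV}.

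The purpose of this note is to prove the theorem of Bridgeland and Stern (Theorem \ref{main}) by a direct argument. We first set out the definitions needed to state it, and then compare the proof with earlier ones.

\subsection*{Notation}
We work over $\C$, with right modules. Throughout, $Z$ is a del Pezzo surface and $\omega$ is its canonical bundle. For a variety $X$, the bounded derived category of coherent sheaves is $\D(X)$. For an algebra $A$, the homotopy category of bounded complexes of finitely generated projectives is $\D(A)$, and $\Dfin(A)$ consists of the complexes with finite-dimensional cohomology. The summands of finite direct sums of copies of an object $T$ form the category $\add T$.

\subsection{Quivers and tilting}
Let $A=\bigoplus_{k\geq0}A_k$ be a finitely generated graded algebra with $A_0=\C e_1\times\cdots\times\C e_n$, and put $A_+=\bigoplus_{k>0}A_k$. Choose homogeneous elements of $e_iA_+e_j$ lifting a basis of $e_i(A_+/A_+^2)e_j$, and regard them as the arrows $j\to i$ of a quiver $Q$. This presents $A$ as a quotient of $\C Q$ by relations involving only paths of length at least two. We call $A$ a \emph{graded quiver algebra}. It is CY$_3$ if it has global dimension three and $[3]$ is a Serre functor on $\Dfin(A)$.

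Put $P_i=e_iA$. The arrows ending at $i$ define a map
\[\bigoplus_{a\colon j\to i}P_j\lra P_i,\]
which is a graded projective cover of its image $e_iA_+$. Placed in degrees $0$ and $1$, it is an object $R_i\in\D(A)$.

\begin{defn}
Let $A$ and $A'$ be graded quiver algebras. Suppose there are a bijection $\psi$ between their vertices and an equivalence $\Psi\colon\D(A)\to\D(A')$ with
\[\Psi(R_i)=P'_{\psi(i)},\qquad \Psi(P_j)=P'_{\psi(j)}\quad(j\neq i).\]
Then $A'$ is the \emph{left tilt} of $A$ at $i$, and $A$ is the \emph{right tilt} of $A'$ at $\psi(i)$.
\end{defn}

\subsection{Rolled-up helix algebras}
\begin{defn}
A \emph{helix} of period $n$ on $Z$ is a sequence $\HH=(E_i)_{i\in\Z}$ in $\D(Z)$ such that $E_{i-n}=E_i\otimes\omega$ and every \emph{thread} $(E_{i+1},\dots,E_{i+n})$ is a full exceptional collection. It is \emph{geometric} if $\Hom^k(E_i,E_j)=0$ whenever $i<j$ and $k\neq0$.
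\end{defn}

Identifying morphisms which differ by a twist by $\omega$, composition makes
\[B(\HH)=\bigoplus_{k\geq0}\ \bigoplus_{i\in\Z/n\Z}\Hom(E_i,E_{i+k})\]
into a graded algebra, the \emph{rolled-up helix algebra}. Its vertices are the elements of $\Z/n\Z$.

\begin{thm}[{\cite[Theorem 1.7]{BS}}]\label{main}
Let $\HH$ be a geometric helix on a del Pezzo surface $Z$.
\begin{itemize}
\item[(a)] $B(\HH)$ is a graded CY$_3$ quiver algebra, noetherian and finite over its centre.
\item[(b)] Its quiver has no loops and no oriented 2-cycles.
\item[(c)] For each vertex $i$ there is a geometric helix $\HH'$ on $Z$, consisting of vector bundles, such that $B(\HH')$ is both the left and the right tilt of $B(\HH)$ at $i$.
\end{itemize}
\end{thm}

The construction of $\HH'$ is as follows. We may assume that the $E_j$ are vector bundles and that $i=n$. Put $T=E_1\oplus\cdots\oplus E_{n-1}$. Serre duality produces exact sequences
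\[0\to E_0\to N\to K\to0,\qquad 0\to K\to M\to E_n\to0\]
with $M,N\in\add T$. The bundles $E_1,\dots,E_{n-1},K$, listed in order of slope, form a thread of $\HH'$. One sequence gives the right tilt and the other the left tilt.

\subsection{Earlier work}
The proof in \cite{BS} builds $\HH'$ from mutations of exceptional collections, controlled by height functions. These are constructed from the dual collection, following Herzog \cite{He}, using the results of Kuleshov and Orlov \cite{KO} on exceptional objects. Nordskova and Van den Bergh \cite{NV} recover the theorem from their classification of the non-commutative crepant resolutions of the anticanonical cone, a class of algebras with its own mutation theory \cite{IR,IW}. Their work also draws on \cite{KO}, including the theorem that a rigid bundle is a sum of exceptional ones. It is the closest in spirit to ours, since we too exchange one summand and then recognise the result as a helix.

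We use neither height functions nor crepant resolutions, and we assume no structure theorem for sheaves on $Z$. Apart from general facts about derived categories, the inputs are a smooth anticanonical curve and Atiyah's description of the bundles on it.

Several of the ideas are borrowed. The two sequences above splice to a 2-almost split sequence of the kind studied in \cite{HIO}, and cutting such a sequence in the middle is the familiar exchange construction of \cite{IR,IY}. Proposition \ref{rigid} is a special case of results of \cite{KO} (see Theorem 5.2 there), and restriction to an anticanonical curve is the method of \cite{KO,Ku}. The Euler characteristic count which makes its proof short is one we have not found elsewhere. Part (a) is proved by the standard argument of \cite{Br,BS,VdB}, included for completeness.

\subsection{An example}
On $\PP^1\times\PP^1$ take the geometric helix with
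\[(E_0,\dots,E_4)=\big(\OO(1,0),\OO(0,1),\OO(1,1),\OO(2,2),\OO(3,2)\big).\]
The two sequences are the twisted Euler sequences
\begin{gather*}
0\to\OO(1,0)\to\OO(1,1)^{\oplus2}\to\OO(1,2)\to0,\\
0\to\OO(1,2)\to\OO(2,2)^{\oplus2}\to\OO(3,2)\to0.
\end{gather*}
Thus $K=\OO(1,2)$, and the new thread is $\big(\OO(0,1),\OO(1,1),\OO(1,2),\OO(2,2)\big)$.

\section{Helices}

In this section we reduce to helices of vector bundles. We shall use the following standard facts \cite{Bo,BK}.
\begin{itemize}
\item[(E1)] If $(E_1,\dots,E_n)$ is a full exceptional collection in $\D(Z)$, then every object $X$ with $\Hom^\bullet(E_n,X)=0$ lies in the triangulated subcategory generated by $E_1,\dots,E_{n-1}$.
\item[(E2)] Any full exceptional collection extends to a helix by the rule $E_{i-n}=E_i\otimes\omega$. (The Serre functor takes the left orthogonal of $E_1,\dots,E_{n-1}$ to the right orthogonal.)
\item[(E3)] If $T$ is a sheaf with $\Ext^{>0}(T,T)=0$, then the homotopy category of bounded complexes in $\add T$ embeds fully faithfully in $\D(Z)$.
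\end{itemize}

The second half of the next lemma uses a local argument going back at least to Positselski \cite{Po}.

\begin{lemma}\label{bundles}
Let $E$ be the direct sum of a thread of a helix $\HH$. Then $\HH$ is geometric if and only if
\begin{equation}\label{geom}
\Hom^k(E,E\otimes\omega^{-p})=0\quad\text{for all }k\neq0\text{ and }p\geq0.
\end{equation}
In this case $E$ is a shift of a vector bundle.
\end{lemma}

\begin{proof}
Take the thread to be $(E_1,\dots,E_n)$. Then \eqref{geom} concerns the pairs $(E_i,E_j)$ with $1\leq i\leq n$ and $j\geq1$. For $j\leq i$ the vanishing holds because the thread is exceptional. Up to periodicity, the remaining pairs are all those with $i<j$.

Taking $p\gg0$ in \eqref{geom} shows that the sheaves $\mathcal{E}xt^k(E,E)$ vanish for $k\neq0$. At a point of the support of $E$, represent it by a minimal free complex over the local ring, with extreme terms in degrees $a\leq b$. By Nakayama's lemma $\mathcal{E}xt^{b-a}(E,E)$ is nonzero there, so $a=b$. Since $Z$ is connected, $E$ is a shift of a vector bundle.
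\end{proof}

A common shift does not change $B(\HH)$, so from now on geometric helices consist of vector bundles. Such a helix satisfies
\begin{equation}\label{van}
\Ext^{>0}(E_i,E_j)=0\quad\text{whenever }i-j<n.
\end{equation}

\section{Rigid bundles}

Fix a smooth anticanonical curve $C\subset Z$; one exists by \cite[\S8.3]{Do}. It is an ample divisor, and is a connected curve of genus one. The \emph{slope} of a bundle $G$ on $Z$ is $\mu(G)=\deg(G|_C)/\rk G$. We need Atiyah's classification in the following form.

\begin{thm}[Atiyah \cite{At}, see also \cite{HP}]\label{atiyah}
Let $V$ be an indecomposable vector bundle on $C$. Then $\End(V)=\C[t]/(t^m)$ for some $m\geq1$, and each fibre of $V$ is a free module over this ring. If $m=1$ then $V$ is stable.
\end{thm}

Explicitly, $V$ is the tensor product of a stable bundle with the indecomposable unipotent bundle of rank $m$, and $t$ acts on the fibres of the second factor by a single Jordan block.

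\begin{prop}\label{rigid}
Let $G$ be a vector bundle on $Z$ with $\Ext^{>0}(G,G)=0$. Then its non-isomorphic indecomposable summands, listed in any order of non-decreasing slope, form an exceptional collection.
\end{prop}

\begin{proof}
By Serre duality $\Hom(G,G\otimes\omega)$ and $\Ext^1(G,G\otimes\omega)$ vanish. The sequence $0\to G\otimes\omega\to G\to G|_C\to0$ therefore shows that restriction is an isomorphism
\begin{equation}\label{res}
\End_Z(G)\cong\End_C(G|_C).
\end{equation}

Suppose first that $G$ is indecomposable. By \eqref{res} so is $G|_C$, and $\End_Z(G)=\C[t]/(t^m)$ as in Theorem \ref{atiyah}. We claim that $m=1$.

Let $W\subset G$ be the kernel of $t$. At a point of $C$, lift a $\C[t]/(t^m)$-basis of the fibre to local sections of $G$. Their images under $1,t,\dots,t^{m-1}$ form a local frame, so $G$ is locally free over $\OO_Z[t]/(t^m)$ near $C$. Hence the injections
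\[t^k\colon\ker(t^{k+1})/\ker(t^k)\lra W\qquad(0\leq k<m)\]
are isomorphisms near $C$. As $C$ is ample, their cokernels have finite length. If $\ell$ is the sum of these lengths, then
\begin{equation}\label{count}
m=\chi(G,G)=m\,\chi(G,W)-\ell\rk G.
\end{equation}
Now $\Hom(G,W)$ is the annihilator of $t$ in $\End_Z(G)$, and so is one-dimensional. The map $t^{m-1}\colon G\to W$ has cokernel of finite length and $Z$ is a surface, so $\Ext^2(G,W)$ is a quotient of $\Ext^2(G,G)=0$. Thus $\chi(G,W)\leq1$, and \eqref{count} forces $\ell=0$. But then $[G]=m[W]$ in the Grothendieck group, so that $m=m^2\chi(W,W)$ and $m=1$.

For general $G$, it follows that each indecomposable summand is exceptional and has stable restriction to $C$. Let $f\colon G_1\to G_2$ be a nonzero map between two such summands with $\mu(G_1)\geq\mu(G_2)$. By \eqref{res} the map $f|_C$ is nonzero, so by stability it is an isomorphism. Its inverse extends to $Z$ by \eqref{res}, so $f$ is an isomorphism. All higher Ext groups vanish by hypothesis, and the result follows.
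\end{proof}

\section{The exchange sequences}\label{exchange}

Fix a geometric helix $\HH=(E_i)_{i\in\Z}$ of period $n$ and put $T=E_1\oplus\cdots\oplus E_{n-1}$. Note that
\[\Hom^\bullet(T,E_0)=0=\Hom^\bullet(E_n,T).\]
In this section we construct the helix $\HH'$. Call a complex in $\add T$ \emph{minimal} if, for each differential $d$ and each $0<j<n$, every map $E_j\to E_j$ factoring through $d$ is zero. A nonzero such map is invertible and splits off a contractible summand. So every bounded complex in $\add T$ is homotopy equivalent to a minimal one.

\begin{lemma}\label{four}
There is an exact sequence
\[0\lra E_0\lra N\lra M\lra E_n\lra0\]
in which $N\to M$ is a minimal complex in $\add T$.
\end{lemma}

\begin{proof}
Serre duality gives $\Hom^\bullet(E_n,E_0)=\C[-2]$. A generator defines a triangle
\[E_0[1]\lra X\lra E_n\lra E_0[2]\]
with $\Hom^\bullet(E_n,X)=0$. By (E1) and (E3) we can represent $X$ by a bounded minimal complex in $\add T$, with extreme terms $X^a$ and $X^b$, where $a\leq b$. By minimality neither the inclusion $X^b[-b]\to X$ nor the projection $X\to X^a[-a]$ is null-homotopic. Hence both of the spaces
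\[\Hom^b(T,X)=\Ext^b(T,E_n),\qquad \Hom^{-a}(X,T)=\Ext^{-a-1}(E_0,T)\]
are nonzero, and \eqref{van} gives $b=0$ and $a=-1$. Put $N=X^{-1}$ and $M=X^0$. The triangle shows that the two cohomology sheaves of $X$ are $E_0$ and $E_n$.
\end{proof}

The kernel $K$ of $M\to E_n$ is a vector bundle, and fits into sequences
\begin{gather}
0\lra E_0\lra N\lra K\lra0,\label{seqN}\\
0\lra K\lra M\lra E_n\lra0.\label{seqM}
\end{gather}

\begin{lemma}\label{K}
The bundle $K$ has the following properties.
\begin{itemize}
\item[(a)] $\Ext^{>0}(E_j,K)=0$ for $j<n$, and $\Ext^{>0}(K,E_j)=0$ for $j>0$.
\item[(b)] $\Ext^{>0}(K,K\otimes\omega^{-p})=0$ for $p\geq0$.
\item[(c)] $K$ is indecomposable and is not a summand of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply $\Hom(E_j,-)$ to \eqref{seqN} and $\Hom(-,E_j)$ to \eqref{seqM}, and use \eqref{van}. The sequence \eqref{seqM} also gives $\Ext^2(K,E_0)=0$, since $\Ext^2(M,E_0)=0$ and $\Ext^3$ vanishes on $Z$. So for $k>0$ and $p\geq0$ the outer terms of the exact sequence
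\[\Ext^k(K,N\otimes\omega^{-p})\lra\Ext^k(K,K\otimes\omega^{-p})\lra\Ext^{k+1}(K,E_{pn})\]
are zero. This proves (b).

By \eqref{seqN} we have $\Ext^1(E_n,K)=\Ext^2(E_n,E_0)=\C$. In particular $K$ is not in $\add T$. If $K$ is decomposable, it has an indecomposable summand $L$ with $\Ext^1(E_n,L)=0$. The projection $K\to L$ then extends to $M$, so $L\cong E_j$ for some $0<j<n$. Hence $\Ext^1(L,E_0)=0$, and the inclusion $L\to K$ lifts to $N$. The composite $L\to N\to M\to L$ is the identity, which contradicts minimality.
\end{proof}

\begin{prop}\label{new}
The bundles $E_1,\dots,E_{n-1},K$, listed in order of non-decreasing slope, form a thread of a geometric helix $\HH'$.
\end{prop}

\begin{proof}
By \eqref{van} and Lemma \ref{K}(a),(b), the bundle $T\oplus K$ satisfies \eqref{geom}. By Lemma \ref{K}(c) and Proposition \ref{rigid}, the given bundles form an exceptional collection. It is full because, by \eqref{seqM}, the subcategory it generates contains $E_n$. Now apply (E2) and Lemma \ref{bundles}.
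\end{proof}

\section{Tilting rolled-up helix algebras}

It remains to translate the results of Section \ref{exchange} into statements about algebras.

\subsection{The canonical bundle}
Let $\pi\colon Y\to Z$ be the total space of $\omega$. This is a smooth threefold with trivial canonical bundle. Since $\omega^{-1}$ is ample, the ring $\Gamma=H^0(Y,\OO_Y)$ is finitely generated, and the map $Y\to\operatorname{Spec}\Gamma$ contracting the zero section is projective.

We use the basic theorem on tilting bundles \cite[Theorem 7.6]{HV}. Let $\mathcal T$ be a vector bundle on a smooth variety $Y$ which is projective over an affine variety. Suppose that $\Ext^{>0}(\mathcal T,\mathcal T)=0$ and that $\mathcal T$ generates the derived category of quasi-coherent sheaves. Then $A=\End(\mathcal T)$ has finite global dimension, and $-\otimes_A\mathcal T$ is an equivalence $\D(A)\to\D(Y)$.

\begin{prop}\label{cy}
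Let $E$ be the direct sum of a thread of a geometric helix $\HH$, and put $B=B(\HH)$. Then $B=\End_Y(\pi^*E)$, and there is an equivalence $\Phi_E\colon\D(B)\to\D(Y)$ sending $P_j$ to $\pi^*E_j$ for each $E_j$ in the thread. Moreover Theorem \ref{main}(a) holds.
\end{prop}

\begin{proof}
We have
\[\Ext^k_Y(\pi^*E,\pi^*E)=\bigoplus_{p\geq0}\Ext^k_Z(E,E\otimes\omega^{-p}),\]
which is $B$ for $k=0$ and vanishes for $k>0$. The thread is full, so $E$ generates the derived category of quasi-coherent sheaves on $Z$ (see \cite[Theorem 3.1.1]{BV}). By adjunction $\pi^*E$ does so on $Y$, because $\pi$ is affine. This gives $\Phi_E$, and shows that $B$ has finite global dimension $g$. Since $Y$ is projective over $\Gamma$, the algebra $B$ is a finite $\Gamma$-module. Hence it is noetherian, finite over its centre and finitely generated. As $B_0=\C^n$, it is a graded quiver algebra.

If $L\in\Dfin(B)$ then $\End(\Phi_EL)=\End(L)$ is finite-dimensional, so an ideal of finite codimension in $\Gamma$ annihilates $\Phi_EL$. Thus $\Phi_EL$ has proper support, and Serre duality on $Y$ gives functorial isomorphisms
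\begin{equation}\label{serre}
\Hom(X,L)\cong\Hom(L,X[3])^*\qquad(X\in\D(B),\ L\in\Dfin(B)).
\end{equation}
Taking $X=L$ to be a simple module shows that $g\geq3$. Conversely, choose a finitely generated module $X$ with $\Ext^g(X,B)\neq0$, and a maximal ideal $\mathfrak m\subset\Gamma$ in the support of this finite $\Gamma$-module. Put $L=B/\mathfrak mB$. The functor $\Ext^g(X,-)$ is right exact, so $\Ext^g(X,L)\neq0$ by Nakayama's lemma. Now \eqref{serre} gives $\Ext^{3-g}(L,X)\neq0$, and hence $g\leq3$.
\end{proof}

\subsection{Loops and 2-cycles}

\begin{prop}\label{loops}
The quiver of $B=B(\HH)$ has no loops or oriented 2-cycles, for any geometric helix $\HH$.
\end{prop}

\begin{proof}
After reindexing, it is enough to consider the vertex $n$. We use the notation of Section \ref{exchange}.

An arrow ending at $n$ is a map $f\colon E_j\to E_n$ with $j<n$. It factors through $M$, because $\Ext^1(E_j,K)=0$. As $f\notin B_+^2$, the bundle $E_j$ must be a summand of $M$. In particular $0<j<n$, so the arrow is not a loop. Moreover $\Hom(K,E_j)\neq0$ by \eqref{seqM}, since $\Hom(E_n,E_j)=0$.

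An arrow starting at $n$ is a map $E_0\to E_j$ with $j>0$. It extends to $N$, because $\Ext^1(K,E_j)=0$. So $E_j$ is a summand of $N$, and $0<j<n$. Then $\Hom(E_j,K)\neq0$ by \eqref{seqN}, since $\Hom(E_j,E_0)=0$.

A 2-cycle would therefore give nonzero maps in both directions between $K$ and some $E_j$ with $0<j<n$. This is impossible, since by Proposition \ref{new} they are distinct members of an exceptional collection.
\end{proof}

\subsection{Vertex tilts}
The next lemma gives the left and right tilts at the same time.

\begin{lemma}\label{tilt}
Suppose that geometric helices $\HH$ and $\HH'$ have threads with direct sums $T\oplus X$ and $T\oplus X'$, where $X$ and $X'$ are indecomposable. Suppose also that there is an exact sequence
\[0\lra X'\lra U\lra X\lra0\]
with $U\in\add T$. Then $B'=B(\HH')$ is the left tilt of $B=B(\HH)$ at the vertex $i$ of $X$, and the vertex $\psi(i)$ is that of $X'$.
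\end{lemma}

\begin{proof}
Let $\psi$ match $X$ with $X'$ and each summand of $T$ with itself, and put
\[\Psi=\Phi_{T\oplus X'}^{-1}\circ\Phi_{T\oplus X}.\]
Then $\Psi(P_j)=P'_{\psi(j)}$ for $j\neq i$. The map $\pi^*U\to\pi^*X$ corresponds to a map $u\colon P\to P_i$, where $P$ is a sum of modules $P_j$ with $j\neq i$. Its components are homogeneous elements of $e_iB_+$. Placed in degrees $0$ and $1$, the complex $P\to P_i$ is sent by $\Phi_{T\oplus X}$ to $\pi^*X'$, and hence by $\Psi$ to $P'_{\psi(i)}$. We must identify this complex with $R_i$.

Since $\HH'$ is geometric, $\Ext^1_Y(\pi^*T,\pi^*X')=0$. So the image of $u$ contains $e_iBe_j$ for all $j\neq i$. By Proposition \ref{loops} it contains every arrow ending at $i$, and therefore equals $e_iB_+$. A graded surjection from a projective module is the direct sum of a projective cover and a zero map. Thus our complex is $R_i\oplus P''$ for some projective module $P''$. It is indecomposable because $P'_{\psi(i)}$ is, and $R_i\neq0$. Hence $P''=0$.
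\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) are Propositions \ref{cy} and \ref{loops}. For (c), reindex so that the given vertex is that of $E_n$, and let $\HH'$ be the helix of Proposition \ref{new}. The bundles $T\oplus E_n$ and $T\oplus E_0$ are sums of threads of $\HH$, and $T\oplus K$ is the sum of a thread of $\HH'$.

Lemma \ref{tilt} applied to \eqref{seqM} shows that $B(\HH')$ is the left tilt of $B(\HH)$ at the vertex of $E_n$. Applied to \eqref{seqN}, with the two helices interchanged, it shows that $B(\HH')$ is the right tilt of $B(\HH)$ at the vertex of $E_0$. These two vertices are the same.
\end{proof}

\end{document}
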